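# A short uniform proof that the coordinate ring of a simply connected simple group is a cluster algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a simply connected simple complex algebraic group. We give a short proof that $\mathbb C[G]$ equals the Berenstein–Fomin–Zelevinsky cluster algebra and its upper cluster algebra, with frozen variables not inverted. The proof has no case distinctions. It recovers the matrix of $g\in G$ in a faithful representation from the nonzero-weight blocks of $g$ and $g^{-1}$, using a parity observation and a few matrix identities. The same identities prove the theorem over $\mathbb Z$, which is new in types $F_4$ and $G_2$.

## 1. Introduction

Let $\mathscr A$ and $\mathscr U$ be the cluster algebra and the upper cluster algebra of a Berenstein–Fomin–Zelevinsky (BFZ) seed for the open double Bruhat cell of $G$. Frozen variables are not inverted.

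**Theorem 1.** *For every simply connected simple complex algebraic group $G$, the algebra $\mathbb C[G]$ is generated by the generalized minors, and*
$$\mathbb C[G]=\mathscr A=\mathscr U .$$

### Previous results

For $SL_n$, see Fomin–Williams–Zelevinsky [FWZ]. Ishibashi–Oya–Shen [IOS] proved generation by minors outside types $G_2,F_4,E_8$, using minuscule representations. Oya [O] proved Theorem 1 in all types except $F_4$. For $G_2$ and $E_8$ he used an equivariant product on the quasi-minuscule module $V_s$. Qin–Yakimov [QY] proved $\mathbb C[G]=\mathscr U$ in all types. Quantum analogues are due to Oya–Qin–Yakimov [OQY] and Dey [D].

Desmet–Dey [DD] settled type $F_4$, completing Theorem 1. They handle the groups with minuscule representations as in [IOS], and the others through three equivariant maps
$$V_s\otimes V_s\to V_s,\qquad V_s\otimes V_s\to\mathfrak g,\qquad \mathfrak g\otimes V_s\to V_s .$$
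To control these maps they use:

- the decomposition of $V_s\otimes V_s$;
- the simplicity of the algebra defined by the first map;
- a description of the Weyl group action on the zero weight space;
- a lemma on short roots, checked on Dynkin diagrams.

Both [O] and [DD] then apply a criterion of Geiss–Leclerc–Schröer [GLS, Theorem 1.4].

### What is new

The statement of Theorem 1 is known, and our contribution is a simpler proof. It uses none of the four ingredients just listed, no product on $V_s$, and no classification of root systems or minuscule representations. The criterion of [GLS] is replaced by a direct coprimality argument.

The main step, Proposition 3, holds for every faithful representation without trivial summands. Its Steps 1 and 2 are a matrix form of the mechanism in [DD, equations (1)–(3)]. Two new points give the simplification:

1. Lemma 2 derives the only delicate input from the fact that $\alpha^\vee(-1)\ne1$ in a simply connected group.
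2. Step 3 finishes by conjugating a second time, so the map $V_s\otimes V_s\to V_s$ is never needed.

Sections 3 and 4 contain the whole proof. Section 5, which is not needed for Theorem 1, proves the theorem over $\mathbb Z$ in all types. In [OQY] this was proved outside types $F_4$ and $G_2$, and over $\mathbb Z[\frac12]$ in type $G_2$. The integral $F_4$ case is left open in [DD].

## 2. Notation and quoted results

Fix opposite Borel subgroups $B,B^-$ and put $T=B\cap B^-$. Let $\mathfrak h\subset\mathfrak g$ be the Lie algebras of $T\subset G$. Fix Chevalley root vectors $e_\alpha$, with $[e_\alpha,e_{-\alpha}]=\alpha^\vee$. Let $Q\subset P$ be the root and weight lattices, with a Weyl-invariant Euclidean norm, and let $\omega_1,\dots,\omega_n$ be the fundamental weights. The Weyl group $W$ has simple reflections $s_i$, length function $\ell$, longest element $w_0$ and standard lifts $\bar w\in G$.

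### Minors

Let $V(\lambda)$ be the irreducible module with highest weight $\lambda$ and highest weight vector $\xi_\lambda$. Its weights in $W\lambda$ are called *extremal*. They have multiplicity one.

Let $\Delta_\lambda(g)$ be the coefficient of $\xi_\lambda$ in $g\xi_\lambda$. Then $\Delta_{\lambda+\mu}=\Delta_\lambda\Delta_\mu$. The *generalized minors* [FZ1], or simply *minors*, are the functions
$$\Delta_{u\omega_j,v\omega_j}(g)=\Delta_{\omega_j}(\bar u^{-1}g\bar v)\qquad(u,v\in W,\ 1\le j\le n).$$
Each depends only on the pair $(u\omega_j,v\omega_j)$. The coefficient of $\bar u\xi_\lambda$ in $g\bar v\xi_\lambda$ is $\Delta_\lambda(\bar u^{-1}g\bar v)$, which is a product of minors. This gives the following observation.

**(E)** *In a weight basis of $V(\lambda)$, an entry of $g$ or $g^{-1}$ whose row and column have extremal weights is a scalar multiple of a product of minors.*

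For $g^{-1}$, note that its transpose is the matrix of $g$ on $V(\lambda)^*$.

### Seeds

A *double word* $\mathbf i=(i_1,\dots,i_N)$ is a shuffle of a reduced word for $w_0$ in the letters $-1,\dots,-n$ and a reduced word for $w_0$ in the letters $1,\dots,n$. For $0\le k\le N$ put
$$u_k=\prod_{l\le k,\ i_l<0}s_{|i_l|}\quad(l\text{ increasing}),\qquad v_k=\prod_{l>k,\ i_l>0}s_{i_l}\quad(l\text{ decreasing}).$$

The BFZ seed $\Sigma_{\mathbf i}$ is a seed in the field $\mathbb C(G)$ [BFZ, §2]. Its variables are the minors $\Delta_{u_k\omega_j,v_k\omega_j}$ with $k=0$ or $j=|i_k|$. The frozen ones are $\Delta_{\omega_j,w_0\omega_j}$ and $\Delta_{w_0\omega_j,\omega_j}$, for $1\le j\le n$. We will not need the exchange matrix.

Since $s_i\omega_j=\omega_j$ for $i\neq j$, the pair $(u_k\omega_j,v_k\omega_j)$ changes between $k-1$ and $k$ only if $j=|i_k|$. So the set of variables of $\Sigma_{\mathbf i}$ is
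$$\{\Delta_{u_k\omega_j,v_k\omega_j}: 0\le k\le N,\ 1\le j\le n\}.\tag{1}$$

Consider all seeds mutation equivalent to $\Sigma_{\mathbf i}$. The $\mathbb C$-algebra generated by their variables is $\mathscr A$. The intersection over these seeds of the rings
$$\mathbb C[\text{frozen variables}][\text{mutable variables}^{\pm1}]$$
is $\mathscr U$.

### Quoted results

Besides textbook Lie theory, the proof of Theorem 1 uses three published results. All three are also inputs to [O], and hence to [DD].

- **(F1)** Up to relabelling, the seeds $\Sigma_{\mathbf i}$ are all mutation equivalent ([SW, §3]; see also [BFZ, Remark 2.14]).
- **(F2)** The Laurent phenomenon: $\mathscr A\subset\mathscr U$. This also holds with coefficients in $\mathbb Z$ ([FZ2, Theorem 3.1], [FZ3, Proposition 11.2]).
- **(F3)** $\mathbb C[G]$ is a unique factorization domain ([KP, Theorem 3]).

## 3. The minors generate $\mathbb C[G]$

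Let $V$ be a faithful finite-dimensional representation of $G$ with no trivial summand. Fix a weight basis, and regard elements of $G$ and $\mathfrak g$ as matrices. Let $q$ be the projection onto the zero weight space $V_0$ along the other weight spaces, and put $p=1-q$. Then
$$h=php\quad(h\in\mathfrak h),\qquad qxq=0\quad(x\in\mathfrak g),\qquad V=pV+\mathfrak g\,pV.\tag{2}$$
The first two equalities hold because $\mathfrak h$ is diagonal and kills $V_0$, while $e_\alpha V_0\subset V_\alpha$. The third holds because no highest weight of $V$ is zero, so that $V_0=\sum_{\alpha>0}e_{-\alpha}V_\alpha$.

**Lemma 2.** *The linear map $x\mapsto pxp$ is injective on $\mathfrak g$.*

*Proof.* The map is $T$-equivariant, and it is injective on $\mathfrak h$ by (2). It therefore suffices to show that $pe_\alpha p\ne0$ for each root $\alpha$.

Since $G$ is simply connected, the element $\alpha^\vee(-1)\in T$ is not the identity. It acts on $V_\mu$ by $(-1)^{\langle\mu,\alpha^\vee\rangle}$. As $V$ is faithful, $\langle\mu,\alpha^\vee\rangle$ is odd for some weight $\mu$ of $V$.

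Replacing $\mu$ by $s_\alpha\mu$ if necessary, assume that this odd number is negative. Then $e_\alpha\colon V_\mu\to V_{\mu+\alpha}$ is nonzero by $\mathfrak{sl}_2$-theory. Both $\mu$ and $\mu+\alpha$ have odd pairing with $\alpha^\vee$, so neither is zero. ∎

From now on, $g$ denotes the matrix over $\mathbb C[G]$ whose entries are the matrix coefficients of $V$.

**Proposition 3.** *The entries of $pgp$ and $pg^{-1}p$ generate $\mathbb C[G]$.*

*Proof.* Let $R$ be the subalgebra they generate, and let $M$ be the ring of matrices with entries in $R$. The map in Lemma 2 has a linear left inverse, so
$$y\in\mathbb C[G]\otimes\mathfrak g,\quad pyp\in M\quad\Longrightarrow\quad y\in M.\tag{3}$$
For $x\in\mathfrak g$ put $x^+=gxg^{-1}$ and $x^-=g^{-1}xg$. Both lie in $\mathbb C[G]\otimes\mathfrak g$. In particular, $qx^\pm q=0$ by (2).

*Step 1.* Let $h\in\mathfrak h$. Since $h=php$,
$$ph^\pm p=(pg^{\pm1}p)\,h\,(pg^{\mp1}p)\in M .$$
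Hence $h^\pm\in M$ by (3).

*Step 2.* From $gh=h^+g$, $\;hg=gh^-$ and $qh^\pm q=0$ we get
$$(qgp)\,h=qh^+(pgp)\in M,\qquad h\,(pgq)=(pgp)\,h^-q\in M.\tag{4}$$
Choose $h$ to be invertible on $pV$. Then (4) gives $qgp,\ pgq\in M$, and so $gp,\ pg\in M$. Exchanging the roles of $g$ and $g^{-1}$ gives $g^{-1}p\in M$.

*Step 3.* Let $x\in\mathfrak g$. By Step 2,
$$px^+p=(pg)\,x\,(g^{-1}p)\in M .$$
Hence $x^+\in M$ by (3), and therefore
$$gxp=x^+(gp)\in M .$$
Thus $g\xi$ has coordinates in $R$ whenever $\xi\in pV$ or $\xi\in\mathfrak g\,pV$. These vectors span $V$ by (2), so $g\in M$.

Since $V$ is faithful, $G\to SL(V)$ is a closed embedding. So the entries of $g$ generate $\mathbb C[G]$, and $R=\mathbb C[G]$. ∎

**Corollary 4.** *The minors generate $\mathbb C[G]$.*

*Proof.* In each coset $c\in P/Q$ choose a shortest nonzero element $\lambda_c$. Since $W$ preserves cosets and lengths, we may take $\lambda_c$ dominant. Put
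$$V=\bigoplus_{c\in P/Q}V(\lambda_c).\tag{5}$$

This representation is faithful. Indeed, it is nontrivial, so its kernel is central. The roots and the $\lambda_c$ are trivial on the kernel, and together they generate the character group $P$ of $T$.

A weight of $V(\lambda_c)$ lies in $c$ and in the convex hull of $W\lambda_c$. If it is not extremal, it is strictly shorter than $\lambda_c$, and hence zero. So by (E), all entries of $pgp$ and $pg^{-1}p$ are scalar multiples of products of minors. Now apply Proposition 3. ∎

*Remark.* Simple connectedness cannot be dropped from Proposition 3. For the vector representation of $SO_{2n+1}$, conjugation by $q-p$ is a nontrivial automorphism that leaves $pgp$ and $pg^{-1}p$ unchanged.

## 4. Proof of Theorem 1

We need the following well-known fact, and include its proof.

**Lemma 5.** *Each minor $\Delta_{\gamma,\delta}$, with $\gamma,\delta\in W\omega_j$, is prime in $\mathbb C[G]$. Minors with different pairs $(\gamma,\delta)$ are not associates.*

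*Proof.* A unit of $\mathbb C[G]$ is constant on each coset of each root subgroup, since these cosets are affine lines. Root subgroups generate $G$, so all units are constant. The second claim follows, because $\Delta_{\gamma,\delta}(tat')=\gamma(t)\delta(t')\Delta_{\gamma,\delta}(a)$ for $t,t'\in T$ and $a\in G$.

For the first claim, translation reduces us to $\Delta_{\omega_j}$. Factor it into primes using (F3). It is an eigenvector of the connected group $B^-\times B$. This group therefore permutes its finitely many prime factors up to scalars, and so fixes each up to a scalar.

By the Peter–Weyl theorem, the eigenvectors of $B^-\times B$ in $\mathbb C[G]$ are the scalar multiples of the $\Delta_\lambda$. Up to scalars, the prime factors are thus $\Delta_{\lambda_1},\dots,\Delta_{\lambda_d}$, where the $\lambda_i$ are nonzero dominant weights with sum $\omega_j$. This forces $d=1$. ∎

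By (F2), it remains to prove $\mathbb C[G]\subset\mathscr A$ and $\mathscr U\subset\mathbb C[G]$. The double words below are those used in [O]. The use of two disjoint clusters is the idea behind [GLS, Theorem 1.4].

**Proof that $\mathbb C[G]\subset\mathscr A$.** Given $u,v\in W$, concatenate reduced words for
$$w_0v\ \ (\text{positive}),\qquad u\ \ (\text{negative}),\qquad v^{-1}\ \ (\text{positive}),\qquad u^{-1}w_0\ \ (\text{negative}),$$
using letters of the indicated signs. The result is a double word with $(u_k,v_k)=(u,v)$ at $k=\ell(w_0v)+\ell(u)$. By (1) and (F1), every minor $\Delta_{u\omega_j,v\omega_j}$ lies in $\mathscr A$. Corollary 4 gives the inclusion.

**Proof that $\mathscr U\subset\mathbb C[G]$.** Let $\mathbf i'$ be a double word with all negative letters first, and $\mathbf i''$ one with all positive letters first. For $\mathbf i'$ we have $w_0\in\{u_k,v_k\}$ for every $k$. For $\mathbf i''$ we have $1\in\{u_k,v_k\}$ for every $k$.

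A minor $\Delta_{\gamma,\delta}$ occurring in both seeds therefore has $\{\gamma,\delta\}=\{\omega_j,w_0\omega_j\}$ for some $j$, so it is frozen. Let $X'$ and $X''$ be the products of the mutable variables of the two seeds. They are coprime by Lemma 5. By (F1), the definition of $\mathscr U$, and (F3),
$$\mathscr U\subset\mathbb C[G][1/X']\cap\mathbb C[G][1/X'']=\mathbb C[G].$$
This completes the proof of Theorem 1. ∎

## 5. The same proof over $\mathbb Z$

Let $\mathbb Z[G]\subset\mathbb C[G]$ be the coordinate ring of the simply connected Chevalley group scheme $\mathbf G$. Let $\mathfrak g_{\mathbb Z}$ be the $\mathbb Z$-span of the Chevalley basis $\{e_\alpha,\alpha_i^\vee\}$. Define $\mathscr A_{\mathbb Z}$ and $\mathscr U_{\mathbb Z}$ as in Section 2, with $\mathbb Z$ in place of $\mathbb C$. We use three standard facts. For the first two, see [J, II.1 and II.8].

- **(Z1)** $\mathbf G$ is smooth over $\mathbb Z$ with geometrically connected fibres. So every prime number is a prime element of $\mathbb Z[G]$. Also, $\bar w\in\mathbf G(\mathbb Z)$.
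- **(Z2)** Let $L(\lambda)\subset V(\lambda)$ be the lattice generated from $\xi_\lambda$ by the operators $e_{-\alpha}^k/k!$, for $\alpha>0$. It is a module for $\mathbf G$ and $\mathfrak g_{\mathbb Z}$, and is the direct sum of its weight spaces. In particular, the minors lie in $\mathbb Z[G]$.
- **(Z3)** If $L$ is a finite direct sum of such lattices and $\mathbb C\otimes L$ is faithful, then the matrix coefficients of $L$ generate $\mathbb Z[G]$.

Fact (Z3) is Chevalley's construction of $\mathbf G$; see [B, §§3–4]. It also follows from [PY, Corollary 1.3], applied to $\mathbf G\to SL(L)$ over the localization of $\mathbb Z$ at each prime.

**Theorem 6.** *In every type, the minors generate $\mathbb Z[G]$ as a ring, and $\mathbb Z[G]=\mathscr A_{\mathbb Z}=\mathscr U_{\mathbb Z}$.*

*Proof.* Generation is clear for $SL_2$, so in proving it we assume that the rank is at least $2$. Take $V$ as in (5), with a basis consisting of weight bases of the lattices $L(\lambda_c)$. Put $L=\bigoplus_cL(\lambda_c)$.

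Let $R$ be the subring generated by the minors, and $M$ the ring of matrices over $R$. Then $M$ contains $p$, $q$ and $\mathfrak g_{\mathbb Z}$. The elements $\bar w$ preserve each $L(\lambda_c)$ and its dual, so the scalars in (E) are $\pm1$. Hence $pg^{\pm1}p\in M$.

If a weight $\mu$ of $V$ has $\langle\mu,\alpha^\vee\rangle\ge2$, then $\mu-\alpha$ is shorter than $\mu$ and lies in the same coset, so it is zero. Thus
$$|\langle\mu,\alpha^\vee\rangle|\le1\quad\text{unless }\mu=\pm\alpha.\tag{6}$$

Now repeat Steps 1–3 with $h\in\mathfrak h\cap\mathfrak g_{\mathbb Z}$ and $x\in\mathfrak g_{\mathbb Z}$. Denominators could enter at only three points.

*(a) The implication (3).* We show that the Chevalley coordinates of $y\in\mathfrak g$ are fixed integer combinations of the entries of $pyp$.

For a root $\alpha$, the weight $\mu$ found in Lemma 2 has $\langle\mu,\alpha^\vee\rangle=-1$ by (6). Also by (6), $\mu-\alpha$ is not a weight. So a basis vector $\xi\in L(\lambda_c)$ of weight $\mu$ satisfies $e_{-\alpha}e_\alpha\xi=\xi$. Since $L(\lambda_c)_{\mu+\alpha}$ has rank one, $e_\alpha\xi$ is a basis vector up to sign. The coefficient of $e_\alpha$ in $y$ is therefore an entry of $pyp$, up to sign.

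Let $y_0$ be the $\mathfrak h$-component of $y$. The numbers $\mu(y_0)$, for the nonzero weights $\mu$ of $V$, are diagonal entries of $pyp$. These weights generate $P$, because $V$ is faithful. So the remaining coordinates $\omega_i(y_0)$ are integer combinations of these entries.

*(b) Cancelling $h$ in (4).* Let $\mu$ be a nonzero weight of $V$. The root system is irreducible of rank at least $2$, so some root $\alpha\neq\pm\mu$ has $\langle\mu,\alpha^\vee\rangle>0$. By (6), this pairing is $1$. Taking $h=\alpha^\vee$ in (4) shows that the columns of $qgp$ and the rows of $pgq$ of weight $\mu$ have entries in $R$.

*(c) Spanning in Step 3.* By (6), $k\alpha$ is not a weight of $V$ for $k\ge2$. So (Z2) gives $L_0=\sum_{\alpha>0}e_{-\alpha}L_\alpha$, and hence $L=pL+\mathfrak g_{\mathbb Z}\,pL$.

Steps 1–3 therefore give $g\in M$, and $R=\mathbb Z[G]$ by (Z2) and (Z3).

Now let the rank be arbitrary. As in Section 4, we obtain $\mathbb Z[G]\subset\mathscr A_{\mathbb Z}\subset\mathscr U_{\mathbb Z}$. Let $f\in\mathscr U_{\mathbb Z}$. Then $f\in\mathbb C[G]$ by Theorem 1, and $Xf\in\mathbb Z[G]$ for some product $X$ of minors. Expanding $f$ along a $\mathbb Q$-basis of $\mathbb C$ containing $1$ shows that $f\in\mathbb Q\otimes\mathbb Z[G]$.

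Let $d\ge1$ be minimal with $df\in\mathbb Z[G]$, and suppose that a prime number $r$ divides $d$. Then $r$ divides $X\cdot df$ in $\mathbb Z[G]$. It divides no minor, since $\Delta_{u\omega_j,v\omega_j}(\bar u\bar v^{-1})=1$. By (Z1), $r$ divides $df$, contradicting minimality. Hence $d=1$ and $f\in\mathbb Z[G]$. ∎
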